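\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Th}{\ensuremath{\Theta_2^p}}
\newcommand{\CWA}{\mathit{CWA}}
\newcommand{\First}{\textsc{First}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\ar}{\leftarrow}
\newcommand{\no}{\mathit{not}\ }
\newcommand{\GF}{\mathrm{GF}}

\title{The Complexity of Recognizing Least Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The closed world assumption is consistent with a propositional formula
exactly when the formula has a least model. Recognizing such formulas is
known to be coNP-hard and to belong to~\Th, but the exact complexity of this
problem has been open since the early 1990s. We prove that it is
\Th-complete under randomized many-one reductions with exponentially small
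one-sided error, and hence under nonuniform many-one reductions. Under an
incompressibility hypothesis, deterministic reductions suffice. The same
results hold for the existence of a least fixpoint of a fixed Datalog program
with negation, and for the uniqueness of a maximum clique.
\end{abstract}

\section{Introduction}

The closed world assumption treats an atom as false whenever it does not
follow from the available information \citep{rei78}. Applied to a set of
definite rules, it always gives a consistent result. Disjunction changes
this. Consider the programs
$$
A:\quad p\lor q
\qquad\qquad\text{and}\qquad\qquad
B:\quad p\lor q,\quad p\ar q.
$$
Neither $p$ nor $q$ follows from~$A$, so that both are assumed false, in
contradiction with~$A$. Program~$B$ causes no difficulty, because it has a
least model,~$\{p\}$. In general, the assumption is consistent with a formula
if and only if the formula has a least model.

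How hard is it to test this condition? \citet{cad94} studied closed world
reasoning for syntactic fragments. For arbitrary formulas, \citet{eit93}
obtained a coNP lower bound and the upper bound~\Th, the class of problems
solvable in polynomial time with parallel queries to NP. They left a gap
between the two.

Two older questions have a similar status. \citet{kol91} studied the problem
of deciding whether a fixed Datalog program with negation has a least
fixpoint on a given database. They proved that it can be as hard as unique
satisfiability and that it lies in $\mathrm{P^{NP}}$. \citet{pap83} placed
the problem of deciding whether a graph has a unique maximum clique in~\Th.
Its completeness for that class is one of three open questions examined by
\citet{buh96}, who constructed an oracle relative to which the answer is
negative. For the equivalent problem about minimum vertex covers, a more
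recent study again obtains its lower bound from unique satisfiability
\citep{hud19}.

The three problems share one obstacle. Even to prove NP-hardness, we have to
turn the \emph{existence} of a witness into the \emph{uniqueness} of a
solution. Random hashing can single out a witness, but the usual methods fail
with at least inverse polynomial probability. A many-one reduction produces
only one instance, so that it cannot recover by trying again.

We avoid this obstacle by hashing only until polynomially many witnesses
remain, and then asking for the longest increasing list of the remaining
witnesses. The first step fails with exponentially small probability, and the
second step does not fail at all.

Section~\ref{sec:bg} fixes the terminology. In Section~\ref{sec:first} we show
that the problems above are all equivalent, under deterministic reductions,
to one problem about lists of circuits. In Section~\ref{sec:complete} we prove
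that they are \Th-complete under randomized reductions with exponentially
small one-sided error, and under nonuniform reductions.
Section~\ref{sec:example} illustrates the construction, and
Section~\ref{sec:comparison} compares it with earlier methods.
Section~\ref{sec:queries} derives a consequence that does not mention
reductions: unless the polynomial hierarchy collapses, the logarithmic number
of NP queries that suffices for these problems cannot be lowered to
$o(\log N)$ on inputs of length~$N$.

Section~\ref{sec:det} removes both randomness and advice, on the hypothesis
that polynomial-time algorithms can print strings which resist compression to
three quarters of their length. We do not prove deterministic completeness
unconditionally. In view of the oracle of Buhrman and Thierauf, such a proof
could not relativize.

The standard tools that we use are reviewed in Appendix~\ref{app:tools}. The
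proofs are collected in Appendix~\ref{app:proofs}.

\section{Background}\label{sec:bg}

This section covers least models (Section~\ref{ssec:least}), fixpoints of
Datalog programs (Section~\ref{ssec:fix}), and the notions from complexity
theory that we need (Sections~\ref{ssec:red} and~\ref{ssec:circ}).

\subsection{Least models}\label{ssec:least}

An interpretation of a propositional formula~$F$ is identified with the set
of atoms of~$F$ that it makes true. A model of~$F$ is \emph{least} if it is
contained in every model of~$F$. By $\CWA(F)$ we denote the conjunction
of~$F$ with the literals~$\neg p$ for all atoms~$p$ of~$F$ that are not
entailed by~$F$. A model of $\CWA(F)$ is a model of~$F$ that is contained in
all the others. Thus $\CWA(F)$ is satisfiable iff $F$ has a least model, and
in that case the least model of~$F$ is its only model.

A \emph{positive program} is a finite set of rules
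$$
p_1\lor\dots\lor p_k\ar q_1,\dots,q_l\qquad(k\ge1,\ l\ge0),
$$
where all $p_i$ and $q_j$ are atoms. We identify it with the conjunction of
the corresponding implications. Its \emph{stable models} are its minimal
models. Every model contains a minimal one, so that a positive program has a
least model iff it has exactly one stable model.

\subsection{Fixpoints of Datalog programs}\label{ssec:fix}

Let $\Pi$ be a Datalog program in which negation may occur in the bodies of
rules. A \emph{database}~$D$ consists of a finite universe and of relations
interpreting the predicates that do not occur in heads. For a set~$I$ of
ground atoms formed from the other predicates, $T(I)$ is the set of heads of
the ground instances of rules of~$\Pi$ whose bodies are true in $D$ and~$I$.
A \emph{fixpoint} of~$\Pi$ on~$D$ is a set~$I$ with $T(I)=I$. It is
\emph{least} if it is contained in every fixpoint.

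We will refer to the following program~$\Pi_0$:
$$
\begin{array}{l}
\mathit{in}(X)\ar\mathit{in}(X),\\
\mathit{bad}(X)\ar\mathit{fact}(X),\ \no\mathit{in}(X),\ \no\mathit{bad}(X),\\
\mathit{bad}(X)\ar\mathit{horn}(X,Y,Z),\ \mathit{in}(Y),\ \mathit{in}(Z),\
  \no\mathit{in}(X),\ \no\mathit{bad}(X),\\
\mathit{bad}(X)\ar\mathit{or}(X,Y,Z),\ \mathit{in}(Z),\ \no\mathit{in}(X),\
  \no\mathit{in}(Y),\ \no\mathit{bad}(X).
\end{array}
$$

\subsection{Parallel queries and reductions}\label{ssec:red}

A language belongs to~\Th\ if it is decided by a polynomial-time machine that
writes down a list of formulas, is told which of them are satisfiable, and
asks no further questions. Allowing $O(\log N)$ adaptive queries on inputs of
length~$N$ gives the same class \citep{hem89,bus91}. This class is closed
under complement.

All reductions in this paper are many-one and run in polynomial time. We
distinguish three kinds of reductions of a language~$L$ to a language~$L'$.
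\begin{itemize}
\item A \emph{deterministic} reduction is a function~$f$ such that $x\in L$
  iff $f(x)\in L'$.
\item A \emph{nonuniform} reduction may also read an advice string of
  polynomial length that depends only on~$|x|$. It is correct on every input.
\item A \emph{randomized reduction with exponentially small one-sided error}
  is a function $f(x,r)$, where~$r$ is a uniformly random string whose length
  is polynomially bounded and depends only on~$|x|$. If $x\notin L$ then
  $f(x,r)\notin L'$ for every~$r$. If $x\in L$ then $f(x,r)\notin L'$ with
  probability less than~$2^{-|x|}$.
\end{itemize}

\subsection{Circuits}\label{ssec:circ}

A \emph{circuit} is built from binary NAND gates and has at least one input.
Its inputs and gates are called \emph{wires}, and one wire is designated as
the output. A \emph{solution} of a circuit is an assignment to its inputs
that gives the output the value~1. A circuit is \emph{satisfiable} if it has
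a solution.

\section{The problem \First}\label{sec:first}

We study five decision problems.
\begin{itemize}
\item[(P1)] Given a formula~$F$, is $\CWA(F)$ satisfiable?
\item[(P2)] Given a formula~$F$ and a formula~$G$ over the atoms of~$F$, is
  $\CWA(F)\land G$ satisfiable?
\item[(P3)] Given a positive program with at most three atoms in each rule,
  does it have exactly one stable model?
\item[(P4)] Given a database~$D$, does~$\Pi_0$ have a least fixpoint on~$D$?
\item[(P5)] Given a nonempty graph, does it have exactly one clique of
  maximum size?
\end{itemize}
Problem~(P2) is the complement of closed world inference: $\CWA(F)$
entails~$\neg G$ iff the answer to~(P2) is no. By passing to the complement
of the graph, we see that~(P5) is equivalent to the uniqueness of a maximum
independent set, and hence to the uniqueness of a minimum vertex cover.

It is convenient to relate all of these to a sixth problem, which we call
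\First. An instance is a list $C_1,\dots,C_H$ of circuits. It is
\emph{positive} if the list contains a satisfiable circuit and the first such
circuit has exactly one solution.

\begin{theorem}\label{thm:equiv}
Problems (P1)--(P5) and \First\ belong to~\Th, and any two of them can be
reduced to each other by deterministic reductions.
\end{theorem}

Appendix~\ref{app:equiv} contains the proof. It shows also that the least
fixpoint problem of every fixed program reduces to~(P1), so that no fixed
program gives a harder problem than~$\Pi_0$.

\section{Completeness for \Th}\label{sec:complete}

Throughout this section, $L$ is a language in~\Th. We reduce it to \First\ in
three steps.

\subsection{Certificates and ranks}

The first step is a standard way of turning parallel queries into a
maximization problem.

\begin{proposition}\label{prop:cert}
There is a polynomially bounded power of two $n\ge\max(|x|,2)$, computable in
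polynomial time and depending only on~$|x|$, and there are functions
$$
\omega_x:\{0,1\}^n\to\{0,\dots,n\},\qquad v_x:\{0,1\}^n\to\{0,1\},
$$
computable in time polynomial in~$|x|$, with the following property: if~$z$
maximizes~$\omega_x$, then $v_x(z)=1$ iff $x\in L$.
\end{proposition}

We call the strings $z\in\{0,1\}^n$ \emph{certificates}. The number
$\omega_x(z)$ is the \emph{weight} of~$z$, and $v_x(z)$ is its
\emph{verdict}.

A \emph{rank function} for~$x$ is a function
$\rho:\{0,1\}^n\to\{0,\dots,K-1\}$ such that
$\omega_x(z)>\omega_x(z')$ implies $\rho(z)>\rho(z')$. In other words, a rank
function may break ties between certificates of equal weight. By $\Top(\rho)$
we denote the set of certificates of maximum rank. Each of them has maximum
weight and so carries the correct verdict.

\subsection{From few certificates to one solution}

Let $\rho$ be a rank function for~$x$, and let $s$ be a positive integer. For
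$0\le k<K$ and $1\le j\le s$, let $C_{k,j}$ be a circuit whose inputs are $j$
certificates $z_1,\dots,z_j$ and one more bit~$c$, and which checks that
\begin{itemize}
\item $z_1<\dots<z_j$ in the lexicographic order,
\item $\rho(z_1)=\dots=\rho(z_j)=k$, and
\item $c=0$ or $v_x(z_1)=0$.
\end{itemize}
By $\mathcal C(x,\rho,s)$ we denote the list of these circuits, arranged by
decreasing~$k$ and, for equal~$k$, by decreasing~$j$. Given~$x$ and a circuit
for~$\rho$, this list can be built in time polynomial in $|x|$, $K$, $s$ and
the size of that circuit.

\begin{proposition}\label{prop:few}
The list $\mathcal C(x,\rho,s)$ is a positive instance of \First\ iff
$x\in L$ and $|\Top(\rho)|\le s$.
\end{proposition}

It remains to find a rank function with a polynomial range for which
$\Top(\rho)$ has polynomial size.

\subsection{Random ranks}

Identify $\{0,1\}^n$ with the field $\GF(2^n)$. For a polynomial~$h$ over
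this field, let $\lambda_h(z)$ be the number of leading zeros of the
string~$h(z)$.

\begin{proposition}\label{prop:hash}
Let $X$ be a nonempty subset of $\{0,1\}^n$, let $t\ge4$ be even, and let~$h$
be a uniformly random polynomial of degree less than~$t$. With probability at
least $1-8\cdot2^{-t}$, the maximum of~$\lambda_h$ on~$X$ is attained by at
most $32t$ elements of~$X$.
\end{proposition}

Propositions~\ref{prop:cert}--\ref{prop:hash} are proved in
Appendix~\ref{app:props}. Together they give the main result.

\begin{theorem}\label{thm:main}
Problems (P1)--(P5) are \Th-complete under randomized reductions with
exponentially small one-sided error.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:equiv}, it is enough to reduce~$L$ to \First. On
input~$x$, put $t=2|x|+4$ and choose~$h$ as in Proposition~\ref{prop:hash},
using $tn$ random bits. The function
$$
\rho(z)=(n+1)\,\omega_x(z)+\lambda_h(z)
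$$
is a rank function with $K=(n+1)^2$. The reduction outputs
$\mathcal C(x,\rho,32t)$.

If $x\notin L$ then this instance is negative, by
Proposition~\ref{prop:few}. Suppose that $x\in L$, and let~$X$ be the set of
certificates of maximum weight. Then $\Top(\rho)$ consists of the elements
of~$X$ at which~$\lambda_h$ attains its maximum on~$X$. By
Propositions~\ref{prop:few} and~\ref{prop:hash}, the instance is negative
with probability at most $8\cdot2^{-t}<2^{-|x|}$.
\end{proof}

\begin{corollary}\label{cor:nonuniform}
Problems (P1)--(P5), as well as closed world inference, are \Th-complete
under nonuniform reductions.
\end{corollary}

\begin{proof}
We argue as in \citet{adl78}. The error probabilities of all inputs of a
given length add up to less than~1. Hence one random string works for all of
them, and it can serve as advice. The claim about inference follows from the
claim about~(P2), because~\Th\ is closed under complement.
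\end{proof}

\section{An example of the reduction}\label{sec:example}

Take~$L$ to be the satisfiability problem. In this case a certificate can be
simply a truth assignment. Its weight and its verdict are both~1 if it
satisfies the input formula, and both~0 otherwise. Let the input be
$a\lor b$, and let the rank be equal to the weight. There are three
certificates of maximum rank: $01$, $10$ and $11$.

The direct encoding corresponds to $s=1$. If we leave out the gates and the
bit~$c$, the part of the positive program that describes the first circuit is
$$
\begin{array}{l}
a^0\lor a^1,\qquad b^0\lor b^1,\qquad e\ar a^0,b^0,\\
a^0\ar e,\qquad a^1\ar e,\qquad b^0\ar e,\qquad b^1\ar e.
\end{array}
$$
It has one stable model for each of the three assignments, and so no least
model. Taking $s=2$ does not help, since there are three increasing pairs.

Now let $s=4$. The first circuit, $C_{1,4}$, asks for four satisfying
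assignments and has no solution. Consequently all atoms in its part of the
program belong to every model. The next circuit, $C_{1,3}$, has exactly one
solution: the list $01,10,11$ together with $c=0$. The program has a least
model, which records that list.

If the input is an unsatisfiable formula in $a$ and~$b$, then all four
certificates have rank~0 and verdict~0. The first satisfiable circuit
is~$C_{0,4}$. It has two solutions, which differ in the bit~$c$, and the
program has two stable models.

A formula may have exponentially many satisfying assignments, and then they
cannot all be listed. The polynomial~$h$ serves to reduce their number to at
most~$s$.

\section{Comparison with earlier methods}\label{sec:comparison}

Uniqueness of an optimum is well understood when the objective has an
exponential range, because the objective can then order the solutions
lexicographically. For instance, uniqueness of an optimal traveling salesman
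tour is $\mathrm{P^{NP}}$-complete \citep{pap84}. For a polynomial range,
\citet{kad89} proved \Th-completeness of a weaker notion of uniqueness: all
optimal assignments to a set of clauses satisfy the same clauses. That
formulation allows many optimal assignments, whereas (P1)--(P5) do not.

The method of \citet{val86} prunes a set of witnesses to a single one with
probability $\Omega(1/n)$. No efficient pruning procedure can succeed with
probability $2/3+1/\mathrm{poly}$ \citep{del13}, or even with any positive
constant probability \citep{ben26}, unless
$\mathrm{NP}\subseteq\mathrm{P/poly}$. These results do not apply to our
reduction. It does not say which rank and which list length are the right
ones, and leaves both to the target problem.

The closest earlier results use isolation with a polynomial range.
\citet{che91} compute optimal solutions by randomized algorithms with
parallel NP queries. The isolation lemma of \citet{mul87} can replace
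Proposition~\ref{prop:hash} in our proof, with $s=1$. It gives a reduction
whose error is inverse polynomial, which is too large for
Corollary~\ref{cor:nonuniform}. For target problems that are closed under
disjunctions of polynomially many instances, the error can be lowered by
repetition. \citet{dun09} uses such a closure property to prove that a
problem about ideal semantics in argumentation is \Th-complete under
randomized reductions. We know of no deterministic way to express
disjunctions in \First.

Both ingredients of our construction have been used before. Hashing with
polynomially high independence to obtain small nonempty sets of witnesses
appears in the uniform generation algorithm of \citet{bel00}. Guessing
witnesses in increasing order is a standard device in the study of machines
with few accepting paths \citep{cai90}. Our contribution is to combine them
under an objective that rewards the length of the list.

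\section{The number of queries}\label{sec:queries}

Each of the problems (P1)--(P5) can be solved with $O(\log N)$ adaptive
queries to NP. This bound is optimal.

\begin{theorem}\label{thm:queries}
If one of the problems (P1)--(P5) can be decided in polynomial time with
$o(\log N)$ adaptive queries to an NP oracle on inputs of length~$N$, then
$\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\end{theorem}

The proof is given in Appendix~\ref{app:queries}. The inclusion in the
conclusion makes the polynomial hierarchy collapse \citep{yap83}. A Boolean
combination of NP languages is decidable with a constant number of queries,
so that we obtain:

\begin{corollary}
Unless the polynomial hierarchy collapses, none of the problems (P1)--(P5)
belongs to the Boolean hierarchy over NP.
\end{corollary}

\section{Deterministic reductions}\label{sec:det}

A pseudorandom generator does not directly derandomize
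Theorem~\ref{thm:main}. It produces a list of polynomials~$h$, most of which
work, but the reduction has to commit to one. We use a different
construction, based on the following hypothesis. Programs here are programs
for a fixed universal Turing machine that simulates other machines with a
constant factor overhead in space.

\medskip\noindent
\textbf{Hypothesis H.} \emph{For every constant~$d$, there is a
polynomial-time algorithm that maps $1^\ell$ to a string
$y_\ell\in\{0,1\}^\ell$ such that, for all sufficiently large~$\ell$, no
program shorter than $3\ell/4$ prints~$y_\ell$ within space~$\ell^d$.}
\medskip

The algorithm may use more space than~$\ell^d$. The hypothesis follows from
the assumption that E does not have measure~0 in ESPACE, which \citet{lut91}
used to derandomize BPP. Indeed, for each~$d$, almost every language in
ESPACE has a characteristic sequence whose long prefixes are incompressible
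in this sense \citep{lut92}. For a language in~E, the prefix of length~$\ell$
can be computed in time polynomial in~$\ell$.

\begin{theorem}\label{thm:det}
If Hypothesis H holds then problems (P1)--(P5), as well as closed world
inference, are \Th-complete under deterministic reductions.
\end{theorem}

The proof turns each string~$y_\ell$ into a filter on certificates. Let
$n$, $m$ and~$\ell$ be powers of two with $2\le m\le n$ and $\ell\ge128n$.
Write a string $y\in\{0,1\}^\ell$ as a pair $(u,w)$ of elements of
$\GF(2^{\ell/2})$, and read $z\in\{0,1\}^n$ as an integer between $0$ and
$2^n-1$. For $0\le i<m$, put
$$
\beta_y(i,z)=\langle w,\,u^{i2^n+z}\rangle,
$$
where $\langle\cdot,\cdot\rangle$ is the inner product of bit vectors
modulo~2, and $u^0=1$. We say that~$z$ \emph{passes the filter} $(y,m)$ if
$\beta_y(i,z)=0$ for all $i<m$. The string~$y$ is \emph{good} for a set
$X\subseteq\{0,1\}^n$ and for~$m$ if the number~$N$ of elements of~$X$ that
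pass this filter satisfies
$$
0<N<2^{1-m}|X|.
$$
Otherwise it is \emph{bad}.

\begin{proposition}\label{prop:filter}
If $|X|\ge\ell\,2^{8m}$ then at most $2^{2\ell/3}$ strings of length~$\ell$
are bad for $X$ and~$m$.
\end{proposition}

The bits $\beta_y(i,z)$ come from a small-bias construction of \citet{alo92},
and the proposition is proved by the moment argument that \citet{raz05} used
for two-source extractors.

One filter reduces $\log|X|$ only by a constant fraction, so that we need
$O(\log n)$ of them. Each filter has to be good for the set left by its
predecessors. We achieve this by letting the lengths of the strings grow
geometrically. All the earlier strings together are then too short to be of
use in compressing the next one, and the last string still has polynomial
length. Appendix~\ref{app:det} gives the details.

\section{Conclusion}

We have shown that the consistency of the closed world assumption, the
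existence of a least fixpoint and the uniqueness of a maximum clique are
equivalent problems. They are \Th-complete under nonuniform reductions and
under randomized reductions with exponentially small one-sided error. Their
query complexity is logarithmic, unless the polynomial hierarchy collapses.

Our proof of completeness under deterministic reductions depends on
Hypothesis~H. We do not know whether that hypothesis can be replaced by the
circuit lower bounds that are usual in derandomization \citep{imp97}. The
argument in Appendix~\ref{app:det} needs strings that are incompressible at a
constant rate, because each of the $O(\log n)$ stages can increase the length
only by a constant factor.

The method relies on lists of polynomially many circuits. It does not decide
whether unique satisfiability, which is \First\ restricted to a single
circuit, is NP-hard under nonuniform reductions.

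\appendix

\section{Review of finite fields and limited independence}\label{app:tools}

An irreducible polynomial of degree~$k$ over $\GF(2)$ can be found
deterministically in time polynomial in~$k$ \citep{sho90}. We use the
polynomial produced by that algorithm to represent the elements of $\GF(2^k)$
as bit vectors. Addition is then bitwise addition modulo~2. Multiplication,
and exponentiation with an exponent written in binary, take polynomial time.

If~$h$ is a uniformly random polynomial of degree less than~$t$ over a finite
field, then its values at any~$t$ or fewer distinct points are uniform and
independent, by interpolation.

We use the following tail bound \citep[Lemma~2.3]{bel94}. Let $t\ge4$ be
even. Let~$N$ be a sum of $t$-wise independent random variables with values
in $[0,1]$, and let~$\mu$ be its expectation. Then, for every $a>0$,
\begin{equation}\label{eq:tail}
\Pr\bigl[\,|N-\mu|\ge a\,\bigr]\le
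8\left(\frac{t\mu+t^2}{a^2}\right)^{t/2}.
\end{equation}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:equiv}}\label{app:equiv}

\First\ belongs to~\Th, because we can ask in parallel, for each circuit,
whether it has at least one solution and whether it has at least two. It
remains to construct the reductions
$$
\begin{array}{l}
\First\to\text{(P3)}\to\text{(P1)}\to\text{(P2)}\to\First,\\
\First\to\text{(P4)}\to\text{(P1)},\qquad\First\to\text{(P5)}\to\First.
\end{array}
$$
The reduction from (P3) to (P1) is the identity. To reduce (P1) to (P2),
take~$G$ to be~$\top$.

In the reductions from \First\ we assume that the list $C_1,\dots,C_H$
contains a satisfiable circuit. This can be arranged by appending a circuit
with two solutions, which does not change the answer. We denote by~$j$ the
index of the first satisfiable circuit. Different circuits are assumed to
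have disjoint sets of wires.

\subsubsection{From \First\ to (P3)}

The construction uses the saturation technique of \citet{eit95}. The program
has the atoms $e_0,\dots,e_H$, and two atoms $w^0,w^1$ for each wire~$w$. It
consists of the fact~$e_0$ and, for $i=1,\dots,H$, of the rules
$$
\begin{array}{ll}
w^0\lor w^1\ar e_{i-1} & \text{for each input $w$ of $C_i$},\\
w^0\ar u^1,v^1,\quad w^1\ar u^0,\quad w^1\ar v^0
  & \text{for each gate $w=\mathrm{NAND}(u,v)$ of $C_i$},\\
e_i\ar o^0 & \text{for the output $o$ of $C_i$},\\
w^0\ar e_i,\quad w^1\ar e_i & \text{for each wire $w$ of $C_i$}.
\end{array}
$$
For an assignment~$\alpha$ to the inputs of~$C_i$, let $V_i(\alpha)$ be the
set of atoms~$w^b$ such that~$w$ is a wire of~$C_i$ and~$b$ is its value
under~$\alpha$. Let~$B$ consist of $e_0,\dots,e_{j-1}$ and all wire atoms of
$C_1,\dots,C_{j-1}$.

\medskip\noindent\emph{Claim:} The minimal models of the program are the sets
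$M_\alpha=B\cup V_j(\alpha)$, where~$\alpha$ ranges over the solutions
of~$C_j$.

\begin{proof}
We check first that $M_\alpha$ is a model. It contains~$e_0$ and the heads of
all rules with $i<j$. It satisfies the rules with $i=j$, because
$V_j(\alpha)$ describes a correct evaluation with output~1 and
$e_j\notin M_\alpha$. Each rule with $i>j$ has a body atom
outside~$M_\alpha$.

Now let~$M$ be any model, and suppose that $e_{i-1}\in M$. Then~$M$ contains
$w^0$ or~$w^1$ for each input~$w$ of~$C_i$. Choose an assignment~$\alpha$
accordingly. By induction on the gates, $V_i(\alpha)\subseteq M$. If~$\alpha$
is not a solution then $o^0\in M$, so that~$M$ contains~$e_i$ and all wire
atoms of~$C_i$.

Applying this observation to $i=1,\dots,j-1$ in turn, we obtain
$B\subseteq M$. Apply it once more, to $i=j$. If~$\alpha$ is a solution then
$M_\alpha\subseteq M$. Otherwise~$M$ contains all wire atoms of~$C_j$, and
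hence contains~$M_{\alpha'}$ for every solution~$\alpha'$. Thus every model
contains one of the sets~$M_\alpha$. These sets are pairwise incomparable,
and the claim follows.
\end{proof}

So the program has exactly one stable model iff~$C_j$ has exactly one
solution.

\subsubsection{From (P2) to \First}

Let~$F$ have~$k$ atoms. For $i=0,\dots,k$, let~$C_i$ be a circuit whose inputs
are two interpretations $M,M'$ and a bit~$c$, and which checks that
\begin{itemize}
\item $M$ and $M'$ are models of~$F$, and $|M|=i$,
\item $M'=M$ or $M\not\subseteq M'$, and
\item $c=0$ or $M$ does not satisfy~$G$.
\end{itemize}
If~$F$ is unsatisfiable then no circuit is satisfiable, and both answers are
negative. Otherwise, the first satisfiable circuit is~$C_i$, where~$i$ is the
smallest size of a model. Every model~$M$ of that size gives the solution
$(M,M,0)$. Such a solution is the only one iff~$M$ is the only model of
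size~$i$, is contained in every model, and satisfies~$G$. The second of these
conditions implies the first. Hence the list is positive iff~$F$ has a least
model and that model satisfies~$G$.

\subsubsection{From \First\ to (P4), and from (P4) to (P1)}

Start with the positive program constructed above. Each of its rules has one
of the forms
$$
p,\qquad p\ar q,r,\qquad p\lor q\ar r,
$$
if we write $p\ar q$ as $p\ar q,q$. Let~$D$ be the database whose universe is
the set of atoms of that program, and which records these rules as
$\mathit{fact}(p)$, $\mathit{horn}(p,q,r)$ and $\mathit{or}(p,q,r)$.

The first rule of~$\Pi_0$ allows $\mathit{in}$ to have any extension~$M$ in a
fixpoint. No fixpoint contains an atom $\mathit{bad}(p)$, because every rule
with that head has $\no\mathit{bad}(p)$ in its body. When $\mathit{bad}$ is
empty, the fixpoint equation holds iff no instance of the last three rules
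has a true body, that is, iff~$M$ is a model of the positive program. So
fixpoints correspond to models by a bijection that preserves inclusion in
both directions. There is a least fixpoint iff there is a least model.

For the second reduction, let~$\Pi$ be any fixed program. On a database~$D$
it has polynomially many ground instances. For each ground atom formed from a
head predicate, write the formula saying that the atom is equivalent to the
disjunction of the bodies of the instances with that head, with the database
atoms replaced by their truth values. The models of the conjunction of these
formulas are the fixpoints of~$\Pi$ on~$D$.

\subsubsection{From \First\ to (P5), and back}

We modify the usual reduction to the clique problem \citep{kar72}. A
\emph{label} of a wire~$w$ is an assignment of bits to~$w$ and, if~$w$ is a
gate, to the wires that feed it. We require that it agree with the table of
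NAND if~$w$ is a gate, and that it give~$w$ the value~1 if~$w$ is the output.

The graph~$G_i$ has~$H$ vertices for each pair consisting of a wire of~$C_i$
and a label of that wire. Two distinct vertices are adjacent if their labels
agree on all the wires that both mention. Different labels of the same wire
disagree, so that a clique uses at most one label for each wire. A choice of
pairwise agreeing labels for all wires is the same thing as a solution
of~$C_i$.

Let~$g_i$ be the number of wires of~$C_i$. We conclude that~$G_i$ has no
clique larger than~$Hg_i$, and that its cliques of size~$Hg_i$ correspond
bijectively to the solutions of~$C_i$. If~$C_i$ is unsatisfiable then every
clique has size at most $H(g_i-1)$.

Let~$g$ be the largest of the numbers~$g_i$. Extend~$G_i$ by
$H(g-g_i)+H-i$ new vertices, adjacent to each other and to all vertices
of~$G_i$. If~$C_i$ is satisfiable then the maximum cliques of the extended
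graph have size $Hg+H-i$, and they correspond bijectively to the solutions.
If it is not, then all cliques have size at most $Hg-i<Hg$. Hence the maximum
cliques of the disjoint union of the extended graphs correspond bijectively
to the solutions of~$C_j$.

Conversely, given a graph with~$k$ vertices, list circuits that recognize its
cliques of sizes $k,k-1,\dots,1$, in that order. This list is positive iff
the maximum clique is unique.
\qed

\subsection{Proofs of Propositions~\ref{prop:cert}--\ref{prop:hash}}
\label{app:props}

\subsubsection{Proof of Proposition~\ref{prop:cert}}

Take a machine that decides~$L$ with parallel queries, clocked so that it
halts in polynomial time whatever answers it receives. Let
$\varphi_1,\dots,\varphi_q$ be its queries on input~$x$. Choose a power of
two $n\ge\max(|x|,2)$, polynomially bounded and depending only on~$|x|$, that
exceeds~$q$ plus the total number of occurrences of variables in the queries.

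Read $z\in\{0,1\}^n$ as a vector $a\in\{0,1\}^q$ of answers followed by a
truth assignment for each query, ignoring the remaining bits. Suppose that
each query~$\varphi_i$ with $a_i=1$ is satisfied by its assignment. Then
$\omega_x(z)$ is defined as one plus the number of ones in~$a$. In all other
cases $\omega_x(z)=0$. The verdict $v_x(z)$ is the output of the machine when
it receives the answers~$a$.

A certificate of positive weight answers yes only to satisfiable queries, and
some certificate of positive weight answers yes to all of them. Hence every
certificate of maximum weight contains the true answers, and its verdict is
correct.
\qed

\subsubsection{Proof of Proposition~\ref{prop:few}}

The circuit $C_{k,j}$ is satisfiable iff at least~$j$ certificates have
rank~$k$. So the first satisfiable circuit is~$C_{k,j}$, where~$k$ is the
maximum rank and $j=\min(s,|\Top(\rho)|)$. The increasing lists accepted by
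it correspond to the $j$-element subsets of $\Top(\rho)$.

If $x\in L$ then all elements of $\Top(\rho)$ have verdict~1, so that~$c$
must be~0. If $x\notin L$ then they have verdict~0, so that both values
of~$c$ are accepted. The number of solutions is therefore
$\binom{|\Top(\rho)|}{j}$ in the first case, and twice that number in the
second. Since $j\ge1$, the binomial coefficient equals~1 iff
$j=|\Top(\rho)|$, that is, iff $|\Top(\rho)|\le s$.
\qed

\subsubsection{Proof of Proposition~\ref{prop:hash}}

We may assume that $|X|>32t$. Choose an integer $i\ge0$ such that the number
$\mu=|X|/2^i$ satisfies $8t\le\mu<16t$. Since $|X|\le2^n$, we have $i\le n$.

Let~$N$ be the number of elements $z\in X$ with $\lambda_h(z)\ge i$. This is
a sum of $t$-wise independent indicators, each with expectation~$2^{-i}$, so
that its expectation is~$\mu$. By~\eqref{eq:tail},
$$
\Pr\bigl[\,|N-\mu|\ge\mu\,\bigr]\le
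8\left(\frac18+\frac1{64}\right)^{t/2}\le8\cdot2^{-t}.
$$
Outside this event, $0<N<2\mu<32t$. Since $N>0$, the maximum of~$\lambda_h$
on~$X$ is at least~$i$. Hence all elements that attain it are among the~$N$
elements that we counted.
\qed

\subsection{Proof of Theorem~\ref{thm:queries}}\label{app:queries}

We combine the counting of mind changes \citep{bei91} with the hard/easy
argument of \citet{kad88}. Formulas are encoded so that they can be padded to
any greater length.

The set of tuples of formulas that have an odd number of satisfiable members
belongs to~\Th. Consider $n$-tuples of formulas of length~$n$. By
Corollary~\ref{cor:nonuniform} and the assumption of the theorem, a
polynomial-time machine with polynomial advice determines this parity with at
most~$k$ adaptive satisfiability queries, where $k=o(\log n)$. Let~$n$ be
large enough that $2^k<n$ and that some formula of length~$n$ is satisfiable.
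Include~$k$ in the advice. By adding dummy queries and a clock, we make the
machine ask exactly~$k$ queries and halt in polynomial time for every
sequence of answers.

For a tuple~$\pi$ and $a\in\{0,1\}^k$, let $g(\pi,a)\in\{0,1\}$ be the output
obtained with the answers~$a$. Call~$a$ \emph{supported} if every query that
receives the answer~1 in this computation is satisfiable. The sequence~$a^*$
of true answers is the lexicographically greatest supported sequence. Indeed,
a greater sequence first differs from~$a^*$ by answering~1 to an
unsatisfiable query.

Let $c(\pi,a)$ be the number of changes of value in the sequence
$$
0,\ g(\pi,0^k),\ \dots,\ g(\pi,a),
$$
where the second argument runs in lexicographic order. This number is
nondecreasing in~$a$, is at most~$2^k$, has the same parity as $g(\pi,a)$,
and is computable in polynomial time. Put $c(\pi)=c(\pi,a^*)$. Then:
\begin{itemize}
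\item $c(\pi)$ has the parity of the number of satisfiable members of~$\pi$;
\item given the advice, an inequality $c(\pi)>b$ can be verified in
  nondeterministic polynomial time, by guessing a sequence~$a$ with
  $c(\pi,a)>b$ and assignments showing that~$a$ is supported.
\end{itemize}

For a tuple~$\sigma$ of $j\le n$ unsatisfiable formulas of length~$n$, let
$b(\sigma)$ be the maximum of $c(\sigma\tau)$ over all tuples~$\tau$ of $n-j$
satisfiable formulas of length~$n$. Then $0\le b(\sigma)\le2^k$, and
$b(\sigma)$ has the parity of $n-j$.

Start with the empty tuple~$\sigma$. As long as possible, extend it by an
unsatisfiable formula~$\varphi$ such that $b(\sigma\varphi)\le b(\sigma)$. By
parity, each extension makes~$b$ strictly smaller. So the process stops with
a tuple~$\sigma$ of some length $j\le2^k<n$.

\medskip\noindent\emph{Claim:} A formula~$\varphi$ of length~$n$ is
unsatisfiable iff $c(\sigma\varphi\tau)>b(\sigma)$ for some tuple~$\tau$ of
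$n-j-1$ satisfiable formulas of length~$n$.

\begin{proof}
If~$\varphi$ is unsatisfiable then $b(\sigma\varphi)>b(\sigma)$, because the
process stopped. If~$\varphi$ is satisfiable then $\varphi\tau$ is one of the
tuples in the definition of $b(\sigma)$, so that
$c(\sigma\varphi\tau)\le b(\sigma)$.
\end{proof}

With $\sigma$ and $b(\sigma)$ added to the advice, the condition in the claim
can be verified in nondeterministic polynomial time. Hence unsatisfiability
belongs to NP/poly.
\qed

\subsection{Proof of Theorem~\ref{thm:det}}\label{app:det}

\subsubsection{Proof of Proposition~\ref{prop:filter}}

Choose $y=(u,w)$ uniformly at random. For $a\in\{0,1\}^m$, put
$$
Z_a=\sum_{z\in X}(-1)^{\sum_{i<m}a_i\beta_y(i,z)}.
$$
The number of elements of~$X$ that pass the filter is
$N=2^{-m}\sum_aZ_a$, and $Z_0=|X|$. If $|Z_a|<2^{-m}|X|$ for all $a\ne0$,
then $\bigl|N-2^{-m}|X|\bigr|<2^{-m}|X|$, and~$y$ is good.

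Fix $a\ne0$, and let $t=\ell/(8m)$. This is a power of two with
$16\le t\le\ell$. Expanding the power, we get
$$
\mathbb E\,Z_a^t=\sum_{z_1,\dots,z_t\in X}
\mathbb E\,(-1)^{\langle w,P(u)\rangle},
\qquad\text{where}\quad
P(U)=\sum_{j=1}^t\sum_{i<m}a_iU^{i2^n+z_j}
$$
is a polynomial over $\GF(2)$. Averaging over~$w$ first, we see that each
term equals the probability that $P(u)=0$.

The exponents $i2^n+z$ are distinct for distinct pairs $(i,z)$. Hence~$P$ is
the zero polynomial only if every element occurs an even number of times in
$z_1,\dots,z_t$. There are at most $(t|X|)^{t/2}$ such tuples, since each is
determined by a pairing of the positions and a value for each pair. For any
other tuple, $P$ is a nonzero polynomial of degree less than~$m2^n$, and the
term is at most $m2^n2^{-\ell/2}$.

We have $t/|X|\le2^{-8m}$ and $4mt=\ell/2$. Therefore
$$
\mathbb E\left(\frac{Z_a}{|X|}\right)^{t}
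\le\left(\frac t{|X|}\right)^{t/2}+m2^n2^{-\ell/2}
\le(1+m2^n)\,2^{-\ell/2}.
$$
Since~$t$ is even and $mt=\ell/8$, Markov's inequality gives
$$
\Pr\bigl[\,|Z_a|\ge2^{-m}|X|\,\bigr]\le(1+m2^n)\,2^{-3\ell/8}.
$$
Sum this bound over $a\ne0$. As $m\le n$, we have $2^m(1+m2^n)\le2^{3n}$. As
$\ell\ge128n$, we have $3n\le\ell/24$. So~$y$ is bad with probability at most
$2^{3n-3\ell/8}\le2^{-\ell/3}$.
\qed

\subsubsection{The reduction}

Let $L\in\Th$. By Theorem~\ref{thm:equiv} and the closure of~\Th\ under
complement, it is enough to reduce~$L$ to \First. Take $n$, $\omega_x$
and~$v_x$ from Proposition~\ref{prop:cert}, and take the strings~$y_\ell$
from Hypothesis~H. The constant~$d$ will be specified below; it depends only
on~$L$.

There are $R=16\log_2n$ stages. For $r=1,\dots,R$, put
$$
\ell_r=4n\cdot32^r,\qquad m_r=n/2^{\lfloor(r-1)/16\rfloor}.
$$
Thus each of the values $n,n/2,\dots,2$ is used as~$m_r$ in a group of 16
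consecutive stages. The lengths~$\ell_r$ are powers of two between $128n$ and
$\Lambda=4n^{81}$.

Let $f_r(z)$ be~1 if~$z$ passes the filter $(y_{\ell_r},m_r)$, and~0
otherwise. The function
$$
\rho(z)=2^R\,\omega_x(z)+\sum_{r=1}^R2^{R-r}f_r(z)
$$
is a rank function with $K=(n+1)n^{16}$, and it is computable in polynomial
time. The reduction outputs $\mathcal C(x,\rho,2^{16}\Lambda)$.

Let~$X_0$ be the set of certificates of maximum weight. Let~$X_r$ be the set
of elements $z\in X_{r-1}$ with $f_r(z)=1$ if there are any, and let
$X_r=X_{r-1}$ otherwise. Then~$X_r$ is the set of certificates that maximize
the tuple $(\omega_x(z),f_1(z),\dots,f_r(z))$ lexicographically. In
particular, $X_R=\Top(\rho)$.

\subsubsection{The size of $\Top(\rho)$}

\noindent\emph{Claim:} For all sufficiently long~$x$ and all~$r$, if
$|X_{r-1}|\ge\Lambda2^{8m_r}$ then $y_{\ell_r}$ is good for $X_{r-1}$
and~$m_r$.

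\begin{proof}
Suppose that $y_{\ell_r}$ is bad. By Proposition~\ref{prop:filter}, its
position in the lexicographic list of bad strings can be written with
$\lceil2\ell_r/3\rceil$ bits. Consider a program that contains this position,
the numbers $|x|$ and~$r$, the input~$x$, and the strings
$y_{\ell_1},\dots,y_{\ell_{r-1}}$. Since
$$
|x|+\sum_{q<r}\ell_q\le n+\frac{\ell_r-128n}{31}\le\frac{\ell_r}{31},
$$
the program has length at most
$$
\left(\frac23+\frac1{31}\right)\ell_r+O(\log\ell_r).
$$
This is less than $3\ell_r/4$ when~$x$ is long, because $\ell_r\ge128|x|$.

The program first finds the maximum of
$(\omega_x(z),f_1(z),\dots,f_{r-1}(z))$ by going through all certificates.
After that it can test membership in~$X_{r-1}$. It then goes through the
strings of length~$\ell_r$ in order. It decides whether each is bad by
counting, one certificate at a time, the elements of~$X_{r-1}$ and those that
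pass the filter. It prints the bad string in the given position, which is
$y_{\ell_r}$.

The space used by this program is bounded by a polynomial in~$\ell_r$ whose
degree depends only on~$L$. It does not depend on the algorithm from
Hypothesis~H, since the earlier strings are stored in the program and are not
recomputed. We choose~$d$ greater than this degree. For long~$x$, the program
then contradicts Hypothesis~H.
\end{proof}

Assume that~$x$ is long enough for the claim to hold, and consider the group
of stages with $m_r=m$. The sets~$X_r$ never grow. If a stage of the group
begins with a set of size at least $\Lambda2^{8m}$, then by the claim it
divides the size by more than $2^{m-1}\ge2^{m/2}$. There are 16 stages in the
group. Consequently, if the group begins with a set of size at most
$\Lambda2^{16m}$, it ends with a set of size at most $\Lambda2^{8m}$. The
latter is the bound required at the beginning of the next group, which
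uses~$m/2$.

The required bound holds for the first group, because $|X_0|\le2^n$. The last
group uses $m=2$, so that
$$
|\Top(\rho)|=|X_R|\le2^{16}\Lambda.
$$
By Proposition~\ref{prop:few}, the list $\mathcal C(x,\rho,2^{16}\Lambda)$ is
positive iff $x\in L$. The finitely many shorter inputs are handled by a
table.
\qed

\end{document}
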